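\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\CO}{\mathcal O}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soc}{soc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Multiplicity one over a finite ring]{Multiplicity one for involutions of $\GL_N$ over a finite ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the symmetric Gelfand pairs of unramified type for the general linear group over a finite quotient of a discrete valuation ring of odd residue characteristic. The symplectic pair has multiplicity one over $\BF_p$ and over $\mathbb Q_p$ in every rank. We show that $(\GL_{2n}(\BZ_p), \Sp_{2n}(\BZ_p))$ is a Gelfand pair if and only if $n \le 3$. Over $\BZ/p^2$ the exact bound is $n \le 5$, and the multiplicities are unbounded in $n$.
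\end{abstract}

\maketitle

\section{Introduction}
In \cite{Kl83} and \cite{Go84}, Klyachko and Gow proved that $\Sp_{2n}(\BF_q) \subseteq \GL_{2n}(\BF_q)$ and $\GL_N(\BF_q), \mathrm U_N(\BF_q) \subseteq \GL_N(\BF_{q^2})$ give Gelfand pairs. This means that the subgroup fixes at most a line in each irreducible complex representation of the group. The same is true of $\GL_n(\BF_{q^2}) \subseteq \GL_{2n}(\BF_q)$. These pairs are studied further in \cite{ILS86}, \cite{BKS90} and \cite{BT03}. Over a $p$-adic field, multiplicity one holds for the first pair by Heumos and Rallis \cite{HR90}, and for the last one by Guo \cite{Gu97}.

Less is known over the ring of integers and its finite quotients, where no classification of the irreducible representations is available. Patel and Singla \cite{PS22} showed that Whittaker models remain unique. Aizenbud and Avni \cite{AA22} showed that the multiplicities of a fixed symmetric pair over $\BZ_p$ are bounded, uniformly in the odd prime $p$. To our knowledge, the question of which pairs keep multiplicity one has remained open.

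\subsection{The main result}
We answer this question for the general linear group. Let $\CO$ be the ring of integers of a non-archimedean local field with residue field $k$ of odd characteristic $p$. Let $\varpi$ be a uniformizer and put $\CO_\ell = \CO/\varpi^\ell \CO$. The unramified involutions $\theta$ of $G = \GL_N(\CO_\ell)$ fall into six types: linear, twisted linear, orthogonal, symplectic, Galois and unitary, see \S\ref{subsec:types}. We write $G^\theta$ for the group of fixed points.

\begin{theorem}[cf. Theorem \ref{classification}] \label{intro-main}
Let $N \ge 2$ and $\ell \ge 2$. Then $(G, G^\theta)$ is a Gelfand pair exactly in the following cases:
\begin{enumerate}
\item $\theta$ is of Galois or unitary type;
\item $\theta$ is of twisted linear type and $N = 2$;
\item $\theta$ is of symplectic type and $N \le 6$;
\item $\theta$ is of symplectic type, $\ell = 2$ and $N \in \{8, 10\}$.
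\end{enumerate}
\end{theorem}

Passing to the limit, or combining with the case $\ell = 1$ and the Chinese remainder theorem, we obtain the following.

\begin{corollary}
The compact pair $(\GL_{2n}(\CO), \Sp_{2n}(\CO))$ is a Gelfand pair if and only if $n \le 3$. For odd $m$, the pair $(\GL_{2n}(\BZ/m), \Sp_{2n}(\BZ/m))$ is a Gelfand pair if and only if $m$ is square-free, or $m$ is cube-free and $n \le 5$, or $n \le 3$.
\end{corollary}

For each fixed ring $\CO_\ell$ with $\ell \ge 2$, the symplectic multiplicities are in fact unbounded in $n$, see Theorem \ref{symplectic}. In particular, Klyachko's model, which has the permutation representation on $\GL_{2n}/\Sp_{2n}$ as a summand, does not extend to these rings.

\smallskip

The symplectic and twisted linear types carry the new content of Theorem \ref{intro-main}. For the Galois and unitary types we adapt the classical double coset argument, see \cite{Go84} and \cite{Pr99}. For the two remaining types the failure is, with one exception, visible on the projective space over $k$.

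The symplectic case depends on whether a self-adjoint operator preserves two complementary Lagrangians. Over a field it always does. We show that this persists over $\CO_\ell$ up to rank $6$, and we construct an obstruction of rank $8$ for $\ell \ge 3$. For $\ell = 2$ we reduce the problem to pairs of commuting self-adjoint operators over the residue field. There the first obstruction has dimension $12$.

\smallskip

We do not treat residue characteristic two, or involutions attached to ramified quadratic extensions.

\subsection{Structure of the paper}
In \S\ref{sec:pre} we list the involutions and give one sufficient and one necessary condition for multiplicity one. In \S\ref{sec:main} we state the result for the symplectic type and deduce the classification from it. In \S\ref{sec:split} we introduce symplectic modules and split those of rank at most $6$. The case $\ell = 2$ is reduced to the residue field in \S\ref{sec:reduction}, and the resulting problem is solved in \S\ref{sec:pairs}. In \S\ref{sec:proof} we construct the operator of rank $8$ and complete the proof.

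\section{Involutions and double cosets} \label{sec:pre}
Throughout we put $A = \CO_\ell$, $V = A^N$ and $G = \GL(V)$. A bar denotes reduction modulo $\varpi$. We fix a unit $\epsilon \in A^\times$ such that $\bar\epsilon$ is not a square. A form on a free $A$-module is \emph{non-degenerate} if its Gram matrix is invertible.

\subsection{The six types} \label{subsec:types}
We call an involution $\theta \ne 1$ of $G$ \emph{unramified} if it has the form
\[ g \mapsto s\, \sigma(g)\, s^{-1} \quad \text{or} \quad g \mapsto s\, {}^t\sigma(g)^{-1} s^{-1}. \]
Here $s \in G$, and $\sigma$ is either the identity or an involution of the ring $A$ acting non-trivially on $k$. After rescaling $s$ and applying Hilbert's Theorem 90, such an involution is conjugate to one of the following.
\begin{itemize}
\item \emph{Linear type}: $\theta = \Ad(s)$ with $s^2 = 1$ and $s \neq \pm 1$. Then $G^\theta \cong \GL_a(A) \times \GL_b(A)$ with $a, b \ge 1$.
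\item \emph{Twisted linear type}: $\theta = \Ad(j)$ with $j^2 = \epsilon$. Then $V$ is free of rank $n = N/2$ over $A' = A[j]$, and $G^\theta = \GL_n(A')$.
\item \emph{Orthogonal and symplectic types}: $\theta(g) = (g^*)^{-1}$, where $*$ is the adjoint for a non-degenerate symmetric or alternating form.
\item \emph{Galois type}: $\theta = \sigma \neq 1$, applied to the matrix entries.
\item \emph{Unitary type}: $\theta(g) = (g^*)^{-1}$, where $*$ is the adjoint for a non-degenerate hermitian form with respect to $\sigma \neq 1$.
\end{itemize}
For the orthogonal and symplectic types, a \emph{similitude with multiplier} $\mu \in A^\times$ is an element $g \in G$ with $g^* g = \mu$. Then $\theta(g) = \mu^{-1} g$, so $\Ad(g)$ commutes with $\theta$.

\subsection{Two criteria}
Let $\Gamma$ be a finite group with an involution $\theta$, and let $H = \Gamma^\theta$. The pair $(\Gamma, H)$ is a Gelfand pair if and only if the convolution algebra of $H$-bi-invariant functions is commutative. Put $\tau(g) = g \theta(g)^{-1}$. Then $\tau(g) = \tau(g')$ if and only if $gH = g'H$.

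\begin{lemma} \label{sufficient}
Suppose that every element of $\tau(\Gamma)$ equals $\tau(c)$ for some $c \in \Gamma$ commuting with $\theta(c)$. Then $(\Gamma, H)$ is a Gelfand pair.
\end{lemma}
\begin{proof}
This is Gelfand's trick. Let $\iota(g) = \theta(g)^{-1}$. Each double coset contains an element $c$ commuting with $\theta(c)$. Then $\tau(\iota(c)) = \theta(c)^{-1} c = \tau(c)$, so $\iota(c) \in cH$. Hence the anti-automorphism $\iota$ fixes every double coset, and the convolution algebra is commutative.
\end{proof}

\begin{lemma} \label{necessary}
Suppose that $(\Gamma, H)$ is a Gelfand pair. Let $w \in \Gamma$ be such that $\Ad(w)$ commutes with $\theta$. Then every element of $\tau(\Gamma)$ commutes with some element of $Hw$.
\end{lemma}
\begin{proof}
The element $w$ normalizes $H$, so $Hw$ is a double coset. For $g \in \Gamma$, its characteristic function commutes with that of $HgH$. Thus $wHgH = HgHw$, and $w g w^{-1} = h g h'$ for some $h, h' \in H$. Applying $\tau$ gives $w \tau(g) w^{-1} = h \tau(g) h^{-1}$. So $h^{-1} w$ commutes with $\tau(g)$.
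\end{proof}

\section{The classification} \label{sec:main}
We postpone the proof of the next theorem to \S\ref{sec:proof}.

\begin{theorem} \label{symplectic}
Let $\ell \ge 2$, $G = \GL_{2n}(A)$ and $H = \Sp_{2n}(A)$.
\begin{enumerate}
\item[(a)] If $\ell \ge 3$, then $(G, H)$ is a Gelfand pair if and only if $n \le 3$.
\item[(b)] If $\ell = 2$, then $(G, H)$ is a Gelfand pair if and only if $n \le 5$.
\item[(c)] Let $f_1, \dots, f_m$ be distinct monic irreducible polynomials over $k$ with non-zero constant terms. If $n \ge 6 \sum_i \deg f_i$, then $\dim \pi^H \ge 2^m$ for some irreducible representation $\pi$ of $G$.
\end{enumerate}
\end{theorem}

\begin{proposition} \label{Galois}
If $\theta$ is of Galois or unitary type, then $(G, G^\theta)$ is a Gelfand pair.
\end{proposition}
\begin{proof}
Let $y \in \tau(G)$. Then $\sigma(y) = y^{-1}$ in the Galois case, and $y^* = y$ in the unitary case. So $\sigma$, respectively $*$, restricts to a $\sigma$-semilinear involution of the finite commutative ring $B = A[y]$.

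We claim that both Tate cohomology groups of this involution on $B^\times$ vanish. Since $1 + \mathrm{rad}\, B$ has odd order, we may replace $B$ by $B/\mathrm{rad}\, B$, which is a product of finite fields containing $k$. Two factors that are interchanged contribute nothing. On a stable factor the involution is non-trivial, because it is non-trivial on $k$. The claim now follows from Hilbert's Theorem 90 and the surjectivity of the norm.

Hence $y = c\, \sigma(c)^{-1}$, respectively $y = c c^*$, for some $c \in B^\times$. As $\theta(c) \in B$, Lemma \ref{sufficient} applies.
\end{proof}

\begin{proposition} \label{twisted}
Let $\theta$ be of twisted linear type and $\ell \ge 2$. Then $(G, G^\theta)$ is a Gelfand pair if and only if $N = 2$.
\end{proposition}
\begin{proof}
Write $z \mapsto z^\dagger$ for the conjugation of $A'$ over $A$. Let $w \in G$ be the coordinatewise conjugation on $V = (A')^n$. Since $w j w^{-1} = -j$, the automorphism $\Ad(w)$ commutes with $\theta$.

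Let $n = 1$. Then $\End_A(V) = A' \oplus A'w$, and $\iota(a + bw) = a + b^\dagger w$ is an anti-automorphism. Write $b = \varpi^i u$ with $u$ a unit. Conjugation by $u^\dagger \in G^\theta$ sends $a + bw$ to $a + b^\dagger w$. So $\iota$ fixes every double coset, and the pair is a Gelfand pair.

Let $n \ge 2$. Consider the nilpotent operator
\[ \xi(z_1, \dots, z_n) = (z_2^\dagger,\ \varpi j z_1^\dagger,\ 0, \dots, 0). \]
It anticommutes with $j$, so $\tau(1 + \xi) = (1+\xi)(1-\xi)^{-1}$. This element has the same centralizer as $\xi$. We have $\xi^2(z) = (-\varpi j z_1, \varpi j z_2, 0, \dots, 0)$, and therefore
\[ \xi^3 \equiv -\varpi j \xi \pmod{\varpi^2}. \]
Suppose that the pair is a Gelfand pair. By Lemma \ref{necessary}, some element of $G$ commutes with $\xi$ and anticommutes with $j$. Conjugating by it gives $\xi^3 \equiv \varpi j \xi \pmod{\varpi^2}$. As $\ell \ge 2$, this forces $\bar\xi = 0$, which is false.
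\end{proof}

\begin{proposition} \label{orthogonal}
Let $\theta$ be of linear or orthogonal type, with $N \ge 2$ and $\ell \ge 2$. Then $(G, G^\theta)$ is not a Gelfand pair.
\end{proposition}
\begin{proof}
The group $G$ is doubly transitive on the lines of $\bar V$. So the permutation representation is $1 \oplus \pi$ with $\pi$ irreducible, and $\dim \pi^{G^\theta} \ge 2$ as soon as $G^\theta$ has at least three orbits on lines. For the linear type, the lines in the two eigenspaces of $\bar s$ and the remaining lines form three non-empty stable sets. For the orthogonal type with $N \ge 3$, so do the lines spanned by vectors of zero, non-zero square and non-square norm.

It remains to consider a binary symmetric form. It is a multiple of the norm form of an \'etale quadratic $A$-algebra, and hence has a similitude with multiplier $\epsilon$. Let $v \in V$ have unit norm, and let $e$ be the orthogonal projection onto $Av$. Then $\tau(1 + \varpi e) = 1 + \varpi(2+\varpi) e$. A similitude commuting with this element commutes with $e$ modulo $\varpi$. So it has $\bar v$ as an eigenvector, and its multiplier is a square modulo $\varpi$. We conclude by Lemma \ref{necessary}.
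\end{proof}

\begin{theorem} \label{classification}
Let $N, \ell \ge 2$, and let $\theta$ be an unramified involution of $G$. Then $(G, G^\theta)$ is a Gelfand pair if and only if one of the conditions (1)--(4) of Theorem \ref{intro-main} holds.
\end{theorem}
\begin{proof}
The six types are covered by Theorem \ref{symplectic} and Propositions \ref{Galois}, \ref{twisted} and \ref{orthogonal}.
\end{proof}

\section{A splitting result} \label{sec:split}
In this section $\ell \ge 1$ is arbitrary, so the case $A = k$ is included.

\subsection{Symplectic modules}
Let $R$ be a commutative $A$-algebra. A \emph{symplectic $R$-module} is an $R$-module $M$, free of finite rank over $A$, with a non-degenerate alternating $A$-bilinear form $\omega$ for which every element of $R$ is self-adjoint. We call $M$ \emph{split} if it is the direct sum of two totally isotropic $R$-submodules.

We record four elementary facts.
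\begin{itemize}
\item An orthogonal sum of split modules is split.
\item The idempotents in the image of $R$ decompose $M$ orthogonally.
\item Cyclic submodules are totally isotropic, since $\omega(ru, u) = \omega(u, ru) = -\omega(ru, u)$.
\item If $M = L + L'$ with $L, L'$ totally isotropic submodules, then $L \cap L' \subseteq M^\perp = 0$, so $M$ is split.
\end{itemize}

\begin{lemma} \label{split-Gelfand}
Let $M$ be a symplectic $R$-module, $\Gamma = \mathrm{Aut}_R(M)$ and $\theta(g) = (g^*)^{-1}$. Suppose that $M$ is split as an $R[y]$-module for every self-adjoint $y \in \Gamma$. Then $(\Gamma, \Gamma^\theta)$ is a Gelfand pair.
\end{lemma}
\begin{proof}
An element $y = \tau(g) = g g^*$ is self-adjoint. Let $M = L \oplus L'$ be a splitting over $R[y]$, and put $c = y|_L \oplus 1_{L'} \in \Gamma$. Then $c^* = 1_L \oplus y|_{L'}$, so $c c^* = c^* c = y$. Now apply Lemma \ref{sufficient}.
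\end{proof}

\begin{lemma} \label{two-planes}
Let $M$ be a symplectic $R$-module generated by $u_1, u_2, v_1, v_2$. Suppose that the matrices $(\omega(r u_i, v_j))_{i,j}$, for $r \in R$, are all $A$-multiples of a single matrix. Then $M$ is split. In particular, a symplectic module with two generators is split.
\end{lemma}
\begin{proof}
By the Smith normal form, we may transform $(u_1, u_2)$ and $(v_1, v_2)$ by elements of $\GL_2(A)$ so that the single matrix becomes antidiagonal. Then $Ru_1 + Rv_1$ and $Ru_2 + Rv_2$ are totally isotropic, and their sum is $M$. For the last statement take $v_1 = v_2 = 0$.
\end{proof}

\subsection{One operator}
The case of a field is classical, see for instance \cite{BKS90}. We include the short argument.

\begin{lemma} \label{field}
Let $A = k$. Every symplectic $k[t]$-module $M$ is split, and $M \cong L \oplus L$ for some $k[t]$-module $L$. Two symplectic $k[t]$-modules that are isomorphic as modules are isometric as modules.
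\end{lemma}
\begin{proof}
For the splitting we may assume that the image $R$ of $k[t]$ is local. Let $r_0$ generate its minimal ideal, and choose $u, v$ with $\omega(r_0 u, v) \neq 0$. Every non-zero element of $R$ divides $r_0$, so $Ru + Rv$ is non-degenerate. It is split, and we apply induction to its orthogonal complement.

In a splitting $M = L \oplus L'$, the form identifies $L'$ with the dual of $L$, which is isomorphic to $L$. Hence the module $M$ determines $L$ up to isomorphism, and $L$ determines $(M, \omega)$.
\end{proof}

\begin{proposition} \label{rank-six}
Every symplectic $A[t]$-module $M$ of rank at most $6$ is split.
\end{proposition}
\begin{proof}
We use induction on the rank. Let $x$ be the action of $t$. If $x$ is a scalar there is nothing to prove. Otherwise write $x = a + \varpi^i x'$ with $a \in A$ and $i$ maximal. Replacing $x'$ by $(x' + x'^*)/2$, we may take $x'$ self-adjoint. A splitting for $x'$ is a splitting for $x$, so we may assume that $\bar x$ is not a scalar. By induction we may also assume that $A[x]$ is local.

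By Lemma \ref{field} we have $\bar M \cong L \oplus L$ with $\dim L \le 3$. If $L$ is cyclic, then $M$ has two generators by Nakayama's lemma, and is split. Suppose that $L$ is not cyclic. Then the residue field of $k[\bar x]$ is $k$, since otherwise $\dim L \ge 4$. After subtracting a scalar from $x$, we get $L \cong k[t]/(t^2) \oplus k[t]/(t)$. Thus $M$ has rank $6$, $\bar x \neq 0$ and $\bar x^2 = 0$.

Choose $u_1, u_2$ such that $\omega(x u_1, u_2)$ is a unit. Modulo $\varpi$, the Gram matrix of $u_1, u_2, xu_1, xu_2$ has the form $\left(\begin{smallmatrix} * & B \\ B & 0 \end{smallmatrix}\right)$ with $B$ invertible. So these vectors span a non-degenerate $A$-submodule of rank $4$. Let $v_1, v_2$ be a basis of its orthogonal complement. Then $u_1, u_2, v_1, v_2$ generate $M$ over $A[x]$, and
\[ \omega(u_i, v_j) = \omega(x u_i, v_j) = 0. \]
Let $J$ be the Gram matrix of $\omega$. By the Cayley--Hamilton theorem for Pfaffians, $x$ is a root of $\mathrm{Pf}(J(t - x))$, a cubic polynomial with invertible leading coefficient. Hence $A[x] = A + Ax + Ax^2$. So Lemma \ref{two-planes} applies with the matrix $(\omega(x^2 u_i, v_j))_{i,j}$.
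\end{proof}

\section{Reduction to the residue field} \label{sec:reduction}
In this section $\ell = 2$, $G = \GL_{2n}(A)$ and $H = \Sp_{2n}(A)$. Let $K$ be the kernel of $G \to \GL_{2n}(k)$, and fix a non-trivial additive character $\psi$ of $k$. The characters of the abelian group $K$ are
\[ \psi_\xi(1 + \varpi X) = \psi(\tr(\xi \bar X)), \qquad \xi \in \End(\bar V). \]
The stabilizer $G_\xi$ of $\psi_\xi$ is the inverse image of the centralizer $C_\xi \subseteq \GL_{2n}(k)$ of $\xi$. We use the following result of Singla.

\begin{theorem}[\cite{Si10}] \label{Singla}
For every $\xi$, the character $\psi_\xi$ extends to a one-dimensional character of $G_\xi$.
\end{theorem}

If $\xi$ is self-adjoint, then $G_\xi$ and $C_\xi$ are stable under $\theta$.

\begin{proposition} \label{reduction}
Every irreducible representation $\pi$ of $G$ with $\pi^H \neq 0$ contains $\psi_\xi$ for some self-adjoint $\xi$. For each self-adjoint $\xi$, there is a bijection $\rho \mapsto \pi$ from the irreducible representations of $C_\xi$ to those of $G$ containing $\psi_\xi$, such that
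\[ \dim \pi^H = \dim \rho^{C_\xi^\theta}. \]
\end{proposition}
\begin{proof}
By Clifford theory, $\pi = \bigoplus_\xi \pi_\xi$, where $\xi$ runs over one conjugacy class and $K$ acts on $\pi_\xi$ by $\psi_\xi$. The group $K \cap H$ consists of the elements $1 + \varpi X$ with $\bar X^* = -\bar X$. So $\psi_\xi$ is trivial on it if and only if $\xi^* = \xi$. This proves the first statement.

The map $H \to \Sp_{2n}(k)$ is surjective. By Lemma \ref{field}, the self-adjoint elements of a conjugacy class form at most one orbit of $\Sp_{2n}(k)$. Hence, if $\xi$ is self-adjoint and $\pi$ contains $\psi_\xi$, then
\[ \pi^H \cong (\pi_\xi)^{H \cap G_\xi}. \]

Let $\chi$ be an extension of $\psi_\xi$ as in Theorem \ref{Singla}. Replacing $\chi$ by its $p$-part, we may assume that it has odd order. Let $\chi_0$ be the unique square root of odd order of $\chi \cdot (\chi \circ \theta)^{-1}$. It is trivial on $H \cap G_\xi$. It also extends $\psi_\xi$, because $\psi_\xi \circ \theta = \psi_\xi^{-1}$. By Clifford theory again, $\rho \mapsto \pi = \mathrm{Ind}_{G_\xi}^G(\chi_0 \otimes \rho)$ is a bijection as in the statement, and $\pi_\xi = \chi_0 \otimes \rho$. The formula follows since $H \cap G_\xi$ maps onto $C_\xi^\theta$.
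\end{proof}

\section{Commuting self-adjoint operators} \label{sec:pairs}
In this section $A = k$ is any finite field of odd order. We determine the smallest dimension of a non-split symplectic $k[x,y]$-module. Put $\fm = (x,y)$.

\subsection{A module of dimension twelve}
\begin{lemma} \label{three-forms}
Let $\alpha_0, \alpha_1, \alpha_2$ be a basis of the space of alternating forms on a three-dimensional space $P$.
\begin{enumerate}
\item The form on $P \oplus P$ with matrix $\left(\begin{smallmatrix} \alpha_0 & \alpha_1 \\ \alpha_1 & \alpha_2 \end{smallmatrix}\right)$ is non-degenerate.
\item If $g \in \GL(P)$ multiplies each $\alpha_i$ by the same scalar $\mu$, then $\mu$ is a square.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a volume form on $P$. Then $\alpha_i(u,v) = \det(u,v,e_i)$ for a basis $e_0, e_1, e_2$ of $P$. A pair $(u,v) = (\sum u_i e_i, \sum v_i e_i)$ lies in the radical of the form in (1) if and only if
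\[ u \wedge e_0 + v \wedge e_1 = 0 \quad \text{and} \quad u \wedge e_1 + v \wedge e_2 = 0. \]
The first equation gives $u_2 = v_2 = 0$ and $u_1 = v_0$. The second gives $u_0 = v_0 = 0$ and $v_1 = u_2$. Hence $u = v = 0$.

In (2), $g$ preserves the radical of every non-zero alternating form, and so preserves every line of $P$. Thus $g$ is a scalar $\lambda$, and $\mu = \lambda^2$.
\end{proof}

Let $R_0 = k[x,y]/\fm^3$. Define an alternating form on $R_0 \otimes P$ by the following rule, where $r, r'$ are monomials:
\[ \omega(r \otimes u, r' \otimes v) = \begin{cases} \alpha_i(u,v), & \text{if } rr' = x^{2-i} y^i \text{ with } i \in \{0,1,2\}; \\ 0, & \text{otherwise.} \end{cases} \]
The operators $x, y$ are self-adjoint. Let $M_0$ be the quotient of $R_0 \otimes P$ by the radical of $\omega$. The form pairs degree $0$ with degree $2$, and degree $1$ with itself. The radical is zero in degree $0$, and hence has codimension $3$ in degree $2$. It is zero in degree $1$ by Lemma \ref{three-forms}(1). So $M_0$ is a symplectic $k[x,y]$-module of dimension $3 + 6 + 3 = 12$, and $M_0/\fm M_0 = P$.

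\begin{proposition} \label{twelve}
Let $C = \mathrm{Aut}_{k[x]}(M_0)$ and $\theta(g) = (g^*)^{-1}$. Then $(C, C^\theta)$ is not a Gelfand pair.
\end{proposition}
\begin{proof}
By Lemma \ref{field}, there is a splitting $M_0 = L \oplus L'$ over $k[x]$. The element $w = \epsilon|_L \oplus 1_{L'} \in C$ is a similitude with non-square multiplier $\epsilon$. The element $\tau(1+y) = (1+y)^2$ has the same centralizer as $y$, since $1+y$ has odd order.

If $(C, C^\theta)$ were a Gelfand pair, Lemma \ref{necessary} would give a similitude with multiplier $\epsilon$ commuting with $x$ and $y$. It would act on $P$, multiplying each form $\alpha_i(u,v) = \omega(x^{2-i} y^i u, v)$ by $\epsilon$. This contradicts Lemma \ref{three-forms}(2).
\end{proof}

\subsection{Modules of dimension at most ten}
We need the following consequence of the classification of pairs of alternating forms.

\begin{theorem}[Scharlau \cite{Sc76}] \label{Scharlau}
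A finite-dimensional vector space with two alternating forms is the direct sum of two subspaces, each totally isotropic for both forms.
\end{theorem}

\begin{proposition} \label{ten}
Every symplectic $k[x,y]$-module of dimension at most $10$ is split.
\end{proposition}
\begin{proof}
Let $M$ be a counterexample of least dimension, among all finite fields $k$ of odd order. Then $M$ is orthogonally indecomposable, so the image $R$ of $k[x,y]$ in $\End(M)$ is local. It contains a copy $k'$ of its residue field, and $\omega = \tr_{k'/k} \circ\, \omega'$ for a unique $k'$-bilinear form $\omega'$. Then $(M, \omega')$ is a counterexample over $k'$. Hence $k' = k$. After subtracting scalars, we may assume that $x, y$ are nilpotent.

Put $d = \dim M/\fm M$. By Lemma \ref{two-planes} we have $d \ge 3$. The socle $S = (\fm M)^\perp$ of $M$ has dimension $d$. It is totally isotropic, since a non-degenerate plane in $S$ would be an orthogonal summand of $M$. Thus $S \subseteq \fm M$, the quotient $W = \fm M/S$ is a symplectic module, and
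\[ 2d + \dim W = \dim M \le 10. \]
In particular $\dim W \in \{0, 2, 4\}$.

\smallskip

Case (1): $W = 0$. Then $\fm^2 M = 0$ and $S$ is Lagrangian. Choose a Lagrangian complement $P$ of $S$. Apply Theorem \ref{Scharlau} to the forms $\omega(xu, v)$ and $\omega(yu, v)$ on $P$, and let $P = P_1 \oplus P_2$ be the resulting decomposition. Then $RP_1$ and $RP_2$ are totally isotropic with sum $M$, a contradiction.

\smallskip

Case (2): $\dim W = 2$. Then $d \le 4$. A self-adjoint operator on a symplectic plane is a scalar, so $\fm W = 0$ and $\fm^3 M = 0$. In a symplectic basis of $W$, the maps $M \to W$ induced by $x$ and $y$ are pairs of linear forms $(a_1, a_2)$ and $(b_1, b_2)$. Since $\omega(xu, yu) = 0$ for all $u \in M$, the quadratic form $a_1 b_2 - a_2 b_1$ is zero. By unique factorization, either the two maps are linearly dependent, or their images lie in a common line. The latter is impossible, as the images span $W$. So after a linear change of the variables, $yM \subseteq S$ and $x$ maps $M$ onto $W$. In particular, $R$ is spanned by $1, x, x^2, y$.

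Choose $u_1, u_2$ with $\omega(xu_1, xu_2) \neq 0$. They are linearly independent modulo $\fm M$. The Gram matrix of the six vectors $x^i u_j$, $0 \le i \le 2$, is block antitriangular, with invertible blocks on the antidiagonal. So they span a non-degenerate subspace $U \subseteq ku_1 + ku_2 + \fm M$. As $M = U \oplus U^\perp$ and $d \le 4$, there are $v_1, v_2 \in U^\perp$ such that $u_1, u_2, v_1, v_2$ generate $M$. Then Lemma \ref{two-planes} applies with the matrix $(\omega(y u_i, v_j))_{i,j}$, a contradiction.

\smallskip

Case (3): $\dim W = 4$. Then $d = 3$ and $\dim M = 10$. We first show that
\[ \tag{a} \dim \soc R = 3. \]
Let $E = \Hom_k(R, k)$. Define an $R$-bilinear alternating map $\Phi: M \times M \to E$ by $\Phi(u,v)(r) = \omega(ru, v)$. Let $e_1, e_2, e_3$ generate $M$, and put
\[ F_1 = \Phi(e_2, e_3), \qquad F_2 = \Phi(e_3, e_1), \qquad F_3 = \Phi(e_1, e_2). \]
An element of $R$ orthogonal to $\sum_i RF_i$ kills $M$, and hence is zero. So the $F_i$ generate $E$. Suppose that one of them is redundant, say $F_1 = aF_2 + bF_3$ with $a, b \in R$. Then $\Phi(e_2 + ae_1, e_3 + be_1) = 0$. Thus $Re_1$ and $R(e_2 + ae_1) + R(e_3 + be_1)$ are totally isotropic, and $M$ is split. So $E$ is minimally generated by three elements, which gives (a) by duality.

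Write $R = k[[x,y]]/I$. By (a) and the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei95}, the ideal $I$ is generated by the maximal minors of a $4 \times 3$ matrix with entries in $\fm$. Hence $I \subseteq \fm^3$.

On the other hand, $W$ is split by the minimality of $M$. So it is the sum of a two-dimensional module and its dual. After a linear change of the variables, we therefore have $yW = \fm^2 W = 0$. This gives $y\fm^2 + \fm^4 \subseteq I$. It follows that
\[ I = \fm^3 \quad \text{or} \quad I = (x^4, x^2 y, xy^2, y^3). \]

For $r \in \soc R$, the alternating form $\omega_r(u,v) = \omega(ru, v)$ factors through $P = M/\fm M$. The map $r \mapsto \omega_r$ is injective. By (a), it identifies $\soc R$ with the space of all alternating forms on $P$.

Suppose that $I = \fm^3$. Then $\omega_{x^2}, \omega_{xy}, \omega_{y^2}$ form a basis of this space. By Lemma \ref{three-forms}(1), the six vectors $xe_i, ye_i \in \fm M$ have an invertible Gram matrix. So $\dim W \ge 6$, a contradiction.

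Suppose that $I = (x^4, x^2y, xy^2, y^3)$. Then $\dim R = 7$, and $\soc R$ has the basis $x^3, xy, y^2$. Choose $e \in M$ whose image spans the radical of $\omega_{y^2}$ on $P$, and let $J \subseteq \fm R$ be its annihilator. The alternating forms on $P$ with a given non-zero vector in their radical form a line. Hence $J \cap \soc R = ky^2$. Let $f \in J$, and write $f \equiv c_1 x + c_2 y + c_3 x^2$ modulo $\soc R$. From $x^2 f = c_1 x^3 \in J$ we get $c_1 = 0$. Then $xf = c_2 xy + c_3 x^3 \in J$ gives $c_2 = c_3 = 0$. So $J = ky^2$, and $Re$ is totally isotropic of dimension $6$. This contradicts $\dim M = 10$.
\end{proof}

\section{Proof of Theorem \ref{symplectic}} \label{sec:proof}
We return to $A = \CO_\ell$ and first construct the operator of rank $8$.

Let $\Lambda$ be the exterior algebra over $A$ on two generators $\alpha, \beta$. It has the basis $1, \alpha, \beta, \alpha\beta$. Let $u \mapsto u^\circ$ be the anti-automorphism fixing $\alpha$ and $\beta$, so that $(\alpha\beta)^\circ = -\alpha\beta$. Let $\langle u, v \rangle$ be the coefficient of $\alpha\beta$ in $u^\circ v$. This is a non-degenerate alternating form on $\Lambda$. The left multiplications by $\alpha$ and $\beta$, which we denote by the same letters, are self-adjoint.

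Equip $V_0 = \Lambda \oplus \Lambda$ with the non-degenerate alternating form
\[ \omega((u,u'), (v,v')) = \langle u, v' \rangle + \langle u', v \rangle. \]
Then the operator
\[ x_0 = \begin{pmatrix} \varpi\alpha & 1 \\ \varpi^2\beta & \varpi\alpha \end{pmatrix} \]
on $V_0$ is self-adjoint and nilpotent.

\begin{lemma} \label{rank-eight}
Let $\ell \ge 3$. If a similitude $g$ of $V_0$ commutes with $x_0$, then its multiplier $\mu$ is a square modulo $\varpi$.
\end{lemma}
\begin{proof}
Write $g = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right)$. The equality $g x_0 = x_0 g$ reads
\begin{align*}
d &= a + \varpi(b\alpha - \alpha b), \tag{i} \\
c &= \varpi(a\alpha - \alpha a) + \varpi^2 b\beta, \tag{ii} \\
c &= \varpi(\alpha d - d\alpha) + \varpi^2 \beta b, \tag{iii} \\
\varpi^2(d\beta - \beta a) &= \varpi(\alpha c - c\alpha). \tag{iv}
\end{align*}
By (i) we have $\bar d = \bar a$. Comparing (ii) and (iii) modulo $\varpi^2$, and using that $p$ is odd, we see that $\bar a$ commutes with $\alpha$. Then $c \equiv 0 \pmod{\varpi^2}$ by (ii). As $\ell \ge 3$, it follows from (iv) that $\bar a$ commutes with $\beta$.

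So $\bar a$ is the right multiplication by an element of the local algebra $\bar\Lambda$, and has a single eigenvalue $\lambda \in k$. Since $\bar c = 0$ and $\bar d = \bar a$, the same holds for $\bar g$. The adjoint $\bar g^* = \bar\mu \bar g^{-1}$ has the same eigenvalues as $\bar g$. Hence $\bar\mu = \lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symplectic}]
(a) If $n \le 3$, then $(G, H)$ is a Gelfand pair by Proposition \ref{rank-six} and Lemma \ref{split-Gelfand} with $R = A$.

Let $n \ge 4$. All non-degenerate alternating forms on $V$ are equivalent. So we may write $V$ as an orthogonal sum $V_0 \oplus V_1$. For the same reason, $V$ has a similitude with multiplier $\epsilon$, and every self-adjoint element of $G$ lies in $\tau(G)$. Consider $y = (1 + x_0) \oplus (-1)$. If $(G, H)$ were a Gelfand pair, then by Lemma \ref{necessary} some similitude with multiplier $\epsilon$ would commute with $y$. It would preserve the generalized eigenspace $V_0$ and commute with $x_0$ on it. This contradicts Lemma \ref{rank-eight}.

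\smallskip

(c) By inflation, we may assume that $\ell = 2$. Let $k_i = k(\lambda_i)$, where $\lambda_i$ is a root of $f_i$. Let $M_i$ be the module $M_0$ of \S\ref{sec:pairs} constructed over $k_i$, and let $C_i = \mathrm{Aut}_{k_i[x]}(M_i)$. Composing its form with $\tr_{k_i/k}$, we view $M_i$ as a symplectic space of dimension $12 \deg f_i$ over $k$. This does not change the adjoint of a $k_i$-linear operator.

By the assumption on $n$, there is an orthogonal decomposition
\[ \bar V = M_1 \oplus \cdots \oplus M_m \oplus M'. \]
Let $\xi$ act by $\lambda_i + x$ on $M_i$ and by $0$ on $M'$. Then $\xi$ is self-adjoint, and the summands are its primary components. Its semisimple and nilpotent parts on $M_i$ are $\lambda_i$ and $x$. Hence
\[ C_\xi = C_1 \times \cdots \times C_m \times \GL(M'), \]
compatibly with $\theta$. By Proposition \ref{twelve}, each $C_i$ has an irreducible representation $\rho_i$ with $\dim \rho_i^{C_i^\theta} \ge 2$. Applying Proposition \ref{reduction} to $\rho_1 \boxtimes \cdots \boxtimes \rho_m \boxtimes 1$, we obtain $\pi$ with $\dim \pi^H \ge 2^m$.

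\smallskip

(b) If $n \ge 6$, then (c) with one linear polynomial shows that $(G, H)$ is not a Gelfand pair. Let $n \le 5$, and let $\xi \in \End(\bar V)$ be self-adjoint. By Proposition \ref{ten}, $\bar V$ is split as a $k[\xi, y]$-module for every self-adjoint $y \in C_\xi$. So $(C_\xi, C_\xi^\theta)$ is a Gelfand pair by Lemma \ref{split-Gelfand}. It now follows from Proposition \ref{reduction} that $\dim \pi^H \le 1$ for every irreducible representation $\pi$ of $G$.
\end{proof}

\end{document}
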